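# Evolution with size in a multichannel locally periodic system: terminations, power laws and resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the wave function of a lossless locally periodic chain evolves with the number $N$ of cells, for any number of channels. For a generic termination we obtain its leading form at every energy. At a band edge of order $2m$ the terminations fall into $2^m$ classes, and for each class we find the spatial profile and all the power laws of the sensitivity to initial conditions, with their constants. The $q$-exponential decay with $q=3/2$ survives in exactly one class, and for $m>1$ the wave function grows with $N$ inside the sample. We also obtain the crossover from gap to band, and show that all resonances approaching the edge have asymptotically the same ratio of width to detuning. This ratio measures the band-edge decay length.

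## 1. Introduction

Superlattices, photonic crystals and notched elastic rods contain finitely many identical cells [1]. Band theory describes their infinite counterparts, but not the way in which that limit is approached. This approach is slowest at a band edge, where finite samples also have their sharpest resonances.

For one channel, Domínguez-Rocha and Martínez-Mares [2] studied a chain closed by a wall through the nonlinear map obeyed by its scattering phase, following an idea of [3]. The map is a Möbius transformation [4]. They found that the wave function decays exponentially with $N$ in a gap and does not decay in a band. At an edge its intensity decays as a $q$-exponential with $q=3/2$, that is, as $N^{-2}$. They identified the decay length with half the mean free path, and noticed an exceptional edge with no decay. Later work on Cayley trees gave a different expression for the length [5].

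With several channels a band can end as $E-E_c\propto\kappa^{2m}$. Figotin and Vitebskiy discovered giant resonances and growing "frozen" modes at such edges [6], and finite samples near inflection points were treated perturbatively in [7]. Resonance detunings of order $N^{-2m}$ and quality factors of order $N^{2m+1}$ have been found for $m=2,3$ [6, 8], with coefficients that are fitted in current designs [9]. For chains with finite-range hopping, Saha et al. showed that the conductance decays as $N^{-2}$ at edges of any order [10]. Inside a band it is quasi-periodic in $N$ [11].

Related rigorous results concern scalar problems. For Toeplitz matrices whose nonnegative symbol has a zero of order $2m$, the profile $x^{m-1}(1-x)^m$ appears in the inverse [12], and a clamped differential operator gives the extreme eigenvalues [13]. Resonances of truncated one-channel lattices were located in [14].

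Our purpose is to solve the problem of [2] for an arbitrary multichannel cell, including its dependence on the termination. There are three main results, which to our knowledge are new.

1. For a regular termination, equations (8)–(11) give the wave function at every energy, whatever the degeneracies of the cell.
2. At an edge of order $2m$, the terminations form $2^m$ classes. Equations (13), (21) and (22) give the sensitivity, the profile and the gap-to-band crossover for each class.
3. Every sequence of resonances approaching such an edge obeys the width law (27).

Section 2 introduces the chain and its map. Section 3 treats regular terminations, and section 4 treats the other terminations and the neighbourhood of an edge. We conclude in section 5.

## 2. A serial structure of multichannel scatterers

### 2.1. Scattering approach

The chain has $N$ cells of length $a$ and carries $M$ channels. Each cell has a unitary scattering matrix with invertible transmission blocks. After the $n$th cell the wave is $\Psi_n=(A_n,B_n)\in\mathbb C^{2M}$, where $A_n$ moves to the right and $B_n$ to the left. We write $\pi\Psi_n=B_n$. The transfer matrix acts as $\Psi_{n+1}=T\Psi_n$ and conserves the flux form

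$$[\Psi,\Psi']=A^\dagger A'-B^\dagger B'. \tag{1}$$

Orthogonality will refer to (1), while norms, distances and volumes are Euclidean. A vector is *neutral* if its flux vanishes, so that $|A|=|B|$. A subspace is neutral if (1) vanishes on it.

The left termination imposes $A_0=S_0B_0$ with $\|S_0\|\le1$. It is a *wall* if $S_0$ is unitary and an *open end* if $S_0=0$. The allowed vectors $\Psi_0$ form an $M$-dimensional subspace $L$ of nonpositive flux. By the Cauchy–Schwarz inequality, a neutral vector of $L$ is orthogonal to all of $L$. The right end is open and receives the wave $B_N=B$.

### 2.2. The matrix map and its sensitivity

If $B=0$, flux conservation gives $|A_N|^2\le0$ and the solution vanishes. The scattering problem therefore has a unique solution, which we write as

$$A_N=S_NB,\qquad B_0=K_NB.$$

In terms of the blocks of $T$, adding a cell gives the map

$$S_{N+1}=(T_{11}S_N+T_{12})(T_{21}S_N+T_{22})^{-1}.$$

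Let $S_0$ vary among walls. Then $[\Psi_n,\delta\Psi_n]=B_n^\dagger S_n^\dagger\,\delta S_nB_n$ is independent of $n$, so

$$S_N^\dagger\,\delta S_N=K_N^\dagger\,(S_0^\dagger\,\delta S_0)\,K_N. \tag{2}$$

If $\sigma_1\ge\dots\ge\sigma_M$ are the singular values of $K_N$, those of the derivative of the iterated map are $\sigma_i\sigma_j$. The largest, $\Xi_N=\sigma_1^2$, is the sensitivity to initial conditions. As in [2], it also measures the intensity at the wall. For an open end, $K_N$ is the transmission matrix and $\mathcal G_N=\sum_i\sigma_i^2$ is the conductance.

### 2.3. Modes of the unit cell

We use the canonical form of a matrix that preserves an indefinite Hermitian form [15]. Write $\mathbb C^{2M}=\mathcal S\oplus\mathcal C\oplus\mathcal U$ for the spectral subspaces of $T$ inside, on and outside the unit circle. The evanescent spaces $\mathcal S$ and $\mathcal U$ are neutral, have equal dimension and are orthogonal to $\mathcal C$.

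The space $\mathcal C$ is an orthogonal sum of Jordan blocks. A block of size $p$ has a basis $e_0,\dots,e_{p-1}$ in which

$$T=\lambda e^X,\qquad Xe_j=e_{j-1},\qquad [e_j,e_k]=\eta(-1)^j\delta_{j+k,p-1}, \tag{3}$$

with $e_{-1}=0$ and $|\lambda|=|\eta|=1$. For even $p$, $\eta=\pm i$. The solutions in this block are

$$\Psi_n=\lambda^n\sum_j f^{(j)}(n)\,e_j, \tag{4}$$

where $f$ is a polynomial of degree less than $p$. An ordinary Bloch wave has $p=1$, and an ordinary band edge has $p=2$.

For each block put $m=\lfloor p/2\rfloor$. Taking all blocks together, let $V_-$ be spanned by the $e_j$ with $j<m$. Let $V_0$ be spanned by the vectors $e_m$ of the odd blocks, and $V_+$ by the remaining $e_j$. The spaces

$$G_L=\mathcal S\oplus V_-,\qquad G_R=\mathcal U\oplus V_-$$

are neutral and orthogonal to $V_0$, and $\dim G_L+\dim G_R+\dim V_0=2M$.

We call the termination *regular* if $L\cap G_L=\{0\}$. An open end is regular, because $L$ then contains no nonzero neutral vector. Walls are generically regular. Indeed, $G_L$ lies in the graph of some unitary $J$, so $e^{i\theta}S_0$ can fail to be regular only when $e^{-i\theta}$ is an eigenvalue of $J^{-1}S_0$.

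## 3. Behaviour of the wave function for a regular termination

In this section the cell and the energy are arbitrary but fixed. Error terms are uniform for $|B|\le1$.

### 3.1. Evolution with the system size

The polynomial in (4) is fixed by Hermite interpolation between the two ends:

$$f(n)=\sum_{j<p-m}N^jf^{(j)}(0)H_j(x)+\sum_{j<m}N^jf^{(j)}(N)\tilde H_j(x),\qquad x=\frac nN. \tag{5}$$

The polynomials $H_j$ and $\tilde H_j$ do not depend on $N$. Those of highest index are

$$H_{m-1}=\frac{x^{m-1}(1-x)^m}{(m-1)!},\quad \tilde H_{m-1}=\frac{x^m(x-1)^{m-1}}{(m-1)!}\quad(p=2m);\qquad H_m=\frac{x^m(1-x)^m}{m!}\quad(p=2m+1).$$

Thus a solution is fixed by the components $g_L\in G_L$ and $v\in V_0$ of $\Psi_0$, together with the component $g_R\in G_R$ of $\Psi_N$.

Every end value $f^{(k)}$ that is not among the data has $k\ge m$. By (5), a datum of order $j$ contributes to it with a factor $N^{j-k}$. This is $O(1/N)$ except when $j=k=m$ in an odd block, where $H_m^{(m)}(1)=(-1)^m$. The evanescent components reach the opposite end with exponentially small weight. Hence

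$$\Psi_0=g_L+v+O(1/N),\qquad \Psi_N=g_R+Z_Nv+O(1/N), \tag{6}$$

with errors proportional to the size of the data. Here $Z_N$ multiplies the vector $e_m$ of each odd block by $(-1)^m\lambda^N$.

Dropping the errors leaves $2M$ equations for $2M$ unknowns:

$$g_L+v\in L,\qquad \pi(g_R+Zv)=B. \tag{7}$$

They have a unique solution for every diagonal matrix of phases $Z$. To see this, put $B=0$. Since $Z$ conserves the flux,

$$0\ge[g_L+v,g_L+v]=[v,v]=[g_R+Zv,g_R+Zv]=|g_R+Zv|^2 .$$

Therefore $g_R=v=0$, and regularity gives $g_L=0$.

The matrices $Z$ form a compact torus, so the inverse of (7) is uniformly bounded. The exact data thus differ by $O(1/N)$ from the solution of (7) with $Z=Z_N$. From now on $(g_L,v,g_R)$ denotes that solution, and

$$(S_NB,B)=g_R+Z_Nv+O(1/N),\qquad K_NB=\pi(g_L+v)+O(1/N). \tag{8}$$

In particular, the orbit of the map is asymptotically quasi-periodic. There are exactly three regimes.

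**No blocks (gap).** The errors in (6) are exponentially small and $g_L=0$. Hence $K_N$ decays exponentially.

**At least one odd block (band).** Now $\dim G_R<M$, so (7) cannot have $g_L+v=0$ for every $B$. By compactness of the torus, $\|K_N\|$ stays between two positive constants.

**Only even blocks (edge).** Now $V_0=\{0\}$ and $g_L=0$. Also $g_R=\Phi(B)$, the unique vector of $G_R$ with $\pi\Phi(B)=B$. For each block, let $\varphi(B)$ be the coefficient of $e_{m-1}$ in $\Phi(B)$, and let $h$ be the unique vector of $L$ in $e_m+G_L$.

In this regime the exact data at $n=0$ are $O(1/N)$. Equation (5) then gives $f^{(m)}(0)=(-1)^{m-1}m\lambda^{-N}\varphi(B)/N+O(N^{-2})$, and the higher derivatives are $O(N^{-2})$. Since $L$ is a graph over $V_+\oplus\mathcal U$,

$$K_NB=\frac1N\sum_{\rm blocks}(-1)^{m-1}m\,\lambda^{-N}\varphi(B)\,\pi h+O(N^{-2}). \tag{9}$$

The functionals $\varphi$ are linearly independent, as are the vectors $\pi h$, so the sum is bounded away from zero in norm. The intensity at the wall is therefore of exact order $N^{-2}$, whatever the number and size of the blocks. For an open end this recovers the conductance exponent of [10], now for every cell.

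### 3.2. Spatial behaviour

We insert the data in (5). Uniformly in $0\le n\le N$, a block of size $2m+1$ contributes to $\Psi_n$ the term

$$\lambda^nN^m\left[v_m\frac{x^m(1-x)^m}{m!}\,e_0+O(1/N)\right], \tag{10}$$

and a block of size $2m$ contributes

$$\lambda^nN^{m-1}\left[\frac{g_{L,m-1}\,x^{m-1}(1-x)^m+\lambda^{-N}g_{R,m-1}\,x^m(x-1)^{m-1}}{(m-1)!}\,e_0+O(1/N)\right]. \tag{11}$$

The subscripts denote coefficients in the basis of that block. The evanescent parts are confined to the ends.

At an edge $g_L=0$, so a block of size $2m$ has intensity proportional to $N^{2m-2}x^{2m}(1-x)^{2m-2}$. For $m=1$ this is the quadratic profile of [2]. For $m>1$ it has a maximum at $x=m/(2m-1)$ that grows with $N$. Decay at the wall therefore does not imply localization.

## 4. Behaviour at a band edge for a general termination

We now assume that at $E=E_c$ the space $\mathcal C$ is a single block of size $2m$, so $\dim\mathcal U=\bar m=M-m$. We drop regularity and require only $L\cap\mathcal S=\{0\}$. This says that no surface state is bound exactly at $E_c$.

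### 4.1. Classes of terminations

The space $L\cap(\mathcal S\oplus\mathcal C)$ has dimension at least $m$. It projects injectively onto a nonpositive subspace of $\mathcal C$, which has signature $(m,m)$. Its dimension is therefore exactly $m$, and $L$ projects onto $\mathcal U$. Gaussian elimination gives it a basis

$$h_i\in e_{d_i}+\operatorname{span}\{e_j:j<d_i\}+\mathcal S,\qquad d_1<\dots<d_m. \tag{12}$$

The set $D=\{d_1,\dots,d_m\}$ depends only on the termination and the cell. We call it the *class* of the termination.

Suppose that $d_i+d_l=2m-1$ with $d_i<m$. By (3), $h_i$ would be neutral and $[h_i,h_l]\ne0$, which is impossible in $L$. Hence $D$ contains exactly one element of each pair $\{j,2m-1-j\}$.

Conversely, for any such $D$ the space $\operatorname{span}\{e_d:d\in D\}\oplus\mathcal U$ is neutral and $M$-dimensional, so it is the graph of a unitary $S_0$. There are thus exactly $2^m$ classes, and all of them occur. For walls they correspond to the Schubert cells of a Lagrangian Grassmannian. The regular class is $D=\{m,\dots,2m-1\}$.

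### 4.2. Sensitivity to initial conditions

Define the positive numbers

$$\alpha_i=\operatorname{dist}\big(\pi h_i,\ \pi\operatorname{span}\{h_1,\dots,h_{i-1}\}\big),\qquad \beta_j=\operatorname{dist}\big(\pi e_j,\ \pi(\mathcal U+\operatorname{span}\{e_0,\dots,e_{j-1}\})\big),$$

for $1\le i\le m$ and $0\le j<m$. Complete (12) to a basis of $L$ with vectors $w_1,\dots,w_{\bar m}$. The inverse $K_N^{-1}$ sends $\pi\Psi$ to $\pi T^N\Psi$ for $\Psi\in L$. The norm of its $(\bar m+k)$th exterior power is the product of its $\bar m+k$ largest singular values.

In this exterior power, the fastest exponential growth is $|\det T|_{\mathcal U}|^N$. It occurs only in the component with $\bar m$ factors from $\mathcal U$ and none from $\mathcal S$. The $h_i$ have no part in $\mathcal U$, so only wedge products containing all the $w$'s contribute to that component.

The polynomial associated with $h_i$ is $f_i=n^{d_i}/d_i!+\dots$. Choosing $k$ vectors $h_i$, $i\in I$, and $k$ components $e_j$, $j\in J$, produces the minor

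$$\det\big(f_i^{(j)}(N)\big)=O\big(N^{\sum_I d_i-\sum_J j}\big).$$

The exponent is maximal only for $I=\{m-k+1,\dots,m\}$ and $J=\{0,\dots,k-1\}$. The leading coefficient is then a nonzero Vandermonde determinant. The exterior power thus has rank one up to a relative error $O(1/N)$, and its norm is, to that accuracy,

$$|\det T|_{\mathcal U}|^N\,N^{\sum_Id_i-k(k-1)/2}\ \frac{\prod_{i<l\in I}(d_l-d_i)}{\prod_{i\in I}d_i!}\ \frac{C\,\beta_0\cdots\beta_{k-1}}{\alpha_{m-k+1}\cdots\alpha_m}.$$

Here $C>0$ does not depend on $k$. The last factor arises from two volumes. The image wedge has volume proportional to $\beta_0\cdots\beta_{k-1}$. The coordinate functional of the selected wedge has norm $\operatorname{vol}(\pi h_1,\dots,\pi h_{m-k})/\operatorname{vol}(\pi w,\pi h)$.

The ratio of the norms for $k$ and $k-1$ is $1/\sigma_i$ with $i=m-k+1$. Therefore

$$\boxed{\ \sigma_i=\frac{d_i!}{\prod_{l>i}(d_l-d_i)}\,\frac{\alpha_i}{\beta_{m-i}}\;N^{\,m-i-d_i}\,\big(1+O(1/N)\big),\qquad 1\le i\le m.\ } \tag{13}$$

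The other $\sigma_i$ are exponentially small, since the exterior power of order $\bar m-1$ grows at a strictly smaller exponential rate.

By (2), equation (13) gives every power law of the sensitivity. In particular, $\Xi_N\propto N^{2(m-1-d_1)}$. Only the regular class has $d_1=m$, so it alone shows decay, always with $q=3/2$. The sensitivity tends to a constant if $d_1=m-1$, and it grows if $d_1<m-1$.

The functional $\varphi$ has norm $1/\beta_{m-1}$. We use it to define a length,

$$\zeta_R=\tfrac12a\|\varphi\|^2=\frac{a}{2\beta_{m-1}^2}, \tag{14}$$

and define $\zeta_L$ in the same way with $\mathcal S$ in place of $\mathcal U$.

For an open left end, $h_1=(0,\pi h_1)\in e_m+G_L$. For $g\in G_L$ we have $-(\pi g)^\dagger\pi h_1=[g,h_1]=[g,e_m]$, whose modulus is that of the coefficient of $e_{m-1}$ in $g$. Maximizing over $|\pi g|=1$ gives the first of the identities

$$|h_1|^2=2\zeta_L/a,\qquad |h'|^2=2\zeta_R/a. \tag{15}$$

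In the second, $h'$ is the vector of $e_m+G_R$ with $\pi h'=0$, and the proof is the same with $A$ in place of $B$. It follows from (13) that $\mathcal G_N\sim4m^2\zeta_L\zeta_R/(Na)^2$.

As an example, take $M=1$, with cell amplitudes $r_b$ and $t_b$. Then $T=\lambda(1+X)$, and every entry of $X$ has modulus $\beta_0^2$. The off-diagonal entries of $T$ have modulus $|r_b/t_b|$, so

$$\zeta_L=\zeta_R=\frac{a|t_b|}{2|r_b|}.$$

This is the expression of [5], and it replaces the value $a/(2|r_b|^2)$ of [2]. Indeed, in terms of a shifted phase $\vartheta$, the derivative of the map is $|t_b|^2/(1+|r_b|^2+2|r_b|\cos\vartheta)$. It equals one at $\cos\vartheta=-|r_b|$, where the quadratic coefficient of the map is $\pm|r_b/t_b|$ rather than $\pm|r_b|^2$. For the delta potentials of [2], with $ua=10$ and $k_ca\approx2.284$, the length is $0.228a$ instead of $0.60a$. The exceptional edge of [2] at $ka=\pi$ belongs to the class $D=\{0\}$.

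### 4.3. Spatial behaviour across the edge

Let $T$ and $S_0$ be analytic in $E$ near $E_c$. Suppose that the band ends as $E-E_c=c\kappa^{2m}+\dots$, where $c\neq0$ is real and $\lambda e^{i\kappa}$ is the Bloch factor. We put $\Delta=(E-E_c)/c$ and allow it to be complex.

Let $P_1,P_2,P_3$ be the analytic spectral projections that continue $\mathcal S,\mathcal C,\mathcal U$. The solution of $W'=\sum_iP_i'P_iW$ with $W(E_c)=1$ carries the subspaces at $E_c$ to those at $E$ [16]. For real $E$ its generator is skew with respect to (1), so $W$ conserves the flux. We work in this frame, which differs from the original one by $O(\Delta)$.

On $\mathcal C$ we then have $T=\lambda e^Y$, where $Y=X+O(\Delta)$ is skew for real $E$. Its characteristic polynomial is $\mu^{2m}-Y_{2m-1,0}+O(|\Delta\mu|+|\Delta|^2)$. Setting $\mu=i\kappa$ gives $Y_{2m-1,0}=(-1)^m\Delta+O(\Delta^2)$.

Take a small scale $\rho\ge1/N$ such that $\omega=\Delta/\rho^{2m}$ is bounded. Write the part of the wave in $\mathcal C$ as

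$$\Psi^{\mathcal C}_n=\lambda^{n-N}\sum_j\rho^{\,j-m+1}y_j(s)\,e_j,\qquad s=\rho n\in[0,R],\quad R=\rho N. \tag{16}$$

The entry $Y_{jk}$ is rescaled by $\rho^{k-j-1}$. Hence $y$ obeys the constant-coefficient system

$$y_j'=y_{j+1}+O(\rho)|y|\quad(j<2m-1),\qquad y_{2m-1}'=(-1)^m\omega y_0+O(\rho)|y|. \tag{17}$$

The space $L$ is a graph over $\operatorname{span}\{e_d:d\in D\}\oplus\mathcal U$, and the space $\pi\Psi=0$ is a graph over $V_+\oplus\mathcal S$. Changing the energy perturbs these graphs by $O(\rho^{2m})$. Their evanescent components determine $\Psi^{\mathcal S}_0$ and $\Psi^{\mathcal U}_N$, which affect the opposite ends only by exponentially small terms.

Up to these errors, (12) expresses the coefficient of $e_j$ in $\Psi_0$, for $j\notin D$, through those with $d\in D$ and $d>j$. Likewise, the coefficient of $e_j$ in $\Psi_N-\Phi(B)$, for $j<m$, is a combination of those with index at least $m$. After scaling,

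$$y_j(0)=O(\rho)\quad(j\notin D),\qquad y_j(R)=\delta_{j,m-1}\varphi(B)+O(\rho)\quad(j<m), \tag{18}$$

with errors proportional to $|B|+\max|y|$. The limit problem is thus

$$(-1)^mF^{(2m)}=\omega F,\qquad F^{(j)}(0)=0\ \ (j\notin D),\qquad F^{(j)}(R)=\delta_{j,m-1}\varphi(B)\ \ (j<m). \tag{19}$$

Consider first its eigenvalues, for which $\varphi(B)=0$. The form

$$\Omega(F,G)=(-1)^m\sum_{j=0}^{2m-1}(-1)^j\,\overline{F^{(j)}}\,G^{(2m-1-j)}$$

has derivative $(-1)^m(\bar FG^{(2m)}-\overline{F^{(2m)}}G)$. It vanishes at an end where both functions satisfy the homogeneous conditions, because $D$ contains one element of each pair. The problem is therefore self-adjoint, with an infinite discrete set of real eigenvalues.

Following Rellich [17], take $G=sF'$. It satisfies the conditions at $s=0$ and the equation $(-1)^mG^{(2m)}=\omega G+2m\omega F$. Integrating $\Omega'$ gives

$$R\,|F^{(m)}(R)|^2=2m\,\omega\int_0^R|F|^2\,ds. \tag{20}$$

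Zero is not an eigenvalue, by the Vandermonde determinant of section 4.2. All eigenvalues are thus positive. We call them $\varepsilon_1,\varepsilon_2,\dots$ when $R=1$. The same argument on a half-line shows that there is no nonzero exponentially decaying solution for any complex $\omega\ne0$.

Now take $\rho=1/N$ and $E=E_c+c\varepsilon N^{-2m}$, with $\varepsilon$ in a compact set containing no $\varepsilon_k$. Equations (17) and (18) form an $O(1/N)$ perturbation of an invertible linear system. Let $F_\varepsilon$ solve (19) with $R=1$, $\omega=\varepsilon$ and $\varphi(B)$ replaced by 1. For $x=n/N$ in a compact subset of $(0,1)$, we obtain

$$\boxed{\begin{aligned}\Psi_n&=\lambda^{n-N}N^{m-1}\big[\varphi(B)F_\varepsilon(x)\,e_0+O(1/N)\big],\\ \Psi_0&=\lambda^{-N}N^{m-1-d_1}\big[\varphi(B)F_\varepsilon^{(d_1)}(0)\,h_1+O(1/N)\big].\end{aligned}} \tag{21}$$

This describes the gap side ($\varepsilon<0$), the edge and the band side ($\varepsilon>0$) together. The scaling function depends only on $m$ and $D$. At the edge itself,

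$$F_0(x)=\sum_{i=1}^m\frac{x^{d_i}}{\prod_{l\ne i}(d_i-d_l)}. \tag{22}$$

To check (22), note that $F_0^{(j)}(1)$ is the divided difference of order $m-1$ of the monic polynomial $d(d-1)\cdots(d-j+1)$. For $j<m$ this equals $\delta_{j,m-1}$.

For $m=2$ the four classes reproduce the classical end conditions of a beam:

| $D$ | End condition | $F_0(x)$ | $\sigma_1$ | $\sigma_2$ |
|---|---|---|---|---|
| $\{2,3\}$ | clamped | $x^3-x^2$ | $N^{-1}$ | $N^{-3}$ |
| $\{1,3\}$ | hinged | $(x^3-x)/2$ | $N^0$ | $N^{-3}$ |
| $\{0,2\}$ | sliding | $(x^2-1)/2$ | $N$ | $N^{-2}$ |
| $\{0,1\}$ | free | $x-1$ | $N$ | $N^{-1}$ |

For an open chain, (15) and (21) give $(Na)^2\mathcal G_N\to4\zeta_L\zeta_R|F_\varepsilon^{(m)}(0)|^2$. With $\varepsilon=\nu^{2m}$, the derivative is $\nu/\sin\nu$ for $m=1$, and $\nu(\sinh\nu-\sin\nu)/(\cosh\nu\cos\nu-1)$ for $m=2$.

### 4.4. Resonances and the decay length

A resonance is a complex energy at which a nonzero solution exists with $B=0$. For $\rho=1/N$, the determinant of (17)–(18) is analytic in $\varepsilon$ and converges locally uniformly to that of (19). By Hurwitz's theorem, each $\varepsilon_k$ gives resonances

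$$E=E_c+c\,\big(\varepsilon_k+o(1)\big)N^{-2m}. \tag{23}$$

To find the widths, let the left end be either open or a wall at all real energies. Consider *any* sequence of resonances $E_N\to E_c$ with $N\to\infty$, including those outside the window (23). Choose $\rho=\max(1/N,|\Delta|^{1/2m})$. Along a subsequence, $\omega\to\omega_\infty$ and $R\to R_\infty\in[1,\infty]$.

Write $\langle\cdot\rangle$ for the average over $[0,R]$. We claim that $\omega_\infty>0$, and that $y$ can be normalized to be bounded, with $\langle|y_0|^2\rangle$ bounded away from zero and

$$|y_m(R)|^2=2m\,\omega_\infty\langle|y_0|^2\rangle+o(1). \tag{24}$$

If the left end is regular, we claim the same for $|y_m(0)|^2$.

*Finite $R_\infty$.* Normalize $|y(0)|=1$. A subsequence converges to an eigenfunction of (19), and (24) follows from (20). For the left end, note that $\Omega(F,F')$ is constant and equals $|F^{(m)}|^2$ wherever $F,\dots,F^{(m-1)}$ vanish.

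*Infinite $R_\infty$.* Now $|\omega|=1$, so the exponents of (17) converge to the distinct roots of $(-1)^m\mu^{2m}=\omega_\infty$. Expand $y$ in these modes, and normalize the largest mode amplitude at the two ends to 1. Then $y$ is bounded. Near each end, a subsequence converges to a bounded half-line solution satisfying the homogeneous conditions. At least one of these two limits is nonzero.

Decaying solutions were excluded after (20), so some root is imaginary. This forces $\omega_\infty=1$. Each limit then has the form $C_+e^{is}+C_-e^{-is}$ plus decaying terms. The constant $\Omega(F,F)$ vanishes at the end and equals $-2mi(|C_+|^2-|C_-|^2)$ far from it. Hence $|C_+|=|C_-|$ at each end.

The two exact exponents $\mu_\pm$ near $\pm i$ are imaginary for real $\omega$, being simple eigenvalues of a skew generator. They are analytic in $\omega$, with derivatives close to $\pm i/(2m)$. Their real parts therefore have opposite signs or both vanish. Equality of the moduli at both ends then forces $R\operatorname{Re}\mu_\pm\to0$.

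The amplitudes are thus asymptotically constant in modulus, and $\langle|y_0|^2\rangle\to|C_+|^2+|C_-|^2>0$. Finally, the constant $\Omega(F,F')$ equals $2m(|C_+|^2+|C_-|^2)$ far from the end and $|F^{(m)}|^2$ at a clamped end. This proves the claim.

We now balance the flux. By (3) and (16), the flux of $\Psi^{\mathcal C}$ is $\rho[y,y]$. The generator of (17) is skew for real $\omega$. Its derivative in $\omega$ is, up to $O(\rho)$, the single entry $(-1)^m$ coupling $y_0$ to $y_{2m-1}'$. The flux therefore changes along the chain by

$$\pm2\rho R\,\operatorname{Im}\omega\,\big(\langle|y_0|^2\rangle+O(\rho)\big). \tag{25}$$

The evanescent parts add only exponentially small terms at the ends.

At the right end, $\Psi_N=\rho[y_m(R)h'+O(\rho)]$. At an open left end, $\Psi_0=\lambda^{-N}\rho[y_m(0)h_1+O(\rho)]$. By (15) and (24), the total outgoing flux is

$$\frac{2\rho^2}{a}(\zeta_L+\zeta_R)\,2m\,\omega_\infty\langle|y_0|^2\rangle\,\big(1+o(1)\big). \tag{26}$$

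For a wall we set $\zeta_L=0$. Its flux vanishes for real $E$, so it is $O(|\operatorname{Im}\Delta|\,|\Psi_0|^2)=O(\rho^2|\operatorname{Im}\omega|)$. This is smaller than (25) by a factor $1/N$.

Equating (25) and (26), with $R=\rho N$, gives the same limit along every such subsequence. Hence

$$\boxed{\ \lim_{N\to\infty}Na\,\frac{|\operatorname{Im}E_N|}{|\operatorname{Re}E_N-E_c|}=2m\,(\zeta_L+\zeta_R),\qquad \zeta_L=0\ \text{for a wall}.\ } \tag{27}$$

The limit does not depend on which resonances are followed, on $c$, or on the class of the wall. For the resonances (23) it gives

$$|\operatorname{Im}E|\sim\frac{2m|c|\,\varepsilon_k(\zeta_L+\zeta_R)}{a\,N^{2m+1}},$$

which proves the $N^{2m+1}$ law with its coefficient.

Equation (27) also gives the decay length a direct meaning. To leading order, the width is obtained by replacing the length $Na$ in (23) by $Na\pm i(\zeta_L+\zeta_R)$. Each open end acts as a clamped end displaced by an imaginary distance $\zeta$.

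For an open chain with $m=2$, $\varepsilon_k=\nu_k^4$, where $\cos\nu_k\cosh\nu_k=1$. The standard roots $4.730$ and $7.853$ give $\varepsilon_2/\varepsilon_1\approx7.6$. The coefficients fitted in [9] have a ratio of about 7.

## 5. Conclusions

We obtained the evolution with size of a lossless locally periodic chain with any number of channels. For a regular termination, the intensity at the wall decays exponentially, remains of order one, or decays as $N^{-2}$, and no other behaviour occurs. Inside the sample, each Jordan block contributes an explicit polynomial profile.

At an edge of order $2m$, the $q$-exponential law and the exceptional case of [2] are the two simplest members of a family of $2^m$ classes. Each class has its own power laws and its own crossover from gap to band. The length that sets the algebraic decay also fixes the width of every resonance approaching the edge.

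The classification of nonregular terminations and the width law were derived for a single Jordan block, with no surface state at the edge energy. Edges with several blocks are covered only by section 3. The derivations use only flux conservation and analyticity in the energy, so they apply equally to photonic and elastic structures.

## References

[1] D. J. Griffiths and C. A. Steinke, Am. J. Phys. **69**, 137 (2001).

[2] V. Domínguez-Rocha and M. Martínez-Mares, J. Phys. A **46**, 235101 (2013).

[3] M. Martínez-Mares and A. Robledo, Phys. Rev. E **80**, 045201(R) (2009).

[4] L. L. Sánchez-Soto, J. J. Monzón, A. G. Barriuso and J. F. Cariñena, arXiv:1205.1318.

[5] M. Martínez-Mares, V. Domínguez-Rocha and A. Robledo, arXiv:1611.03165.

[6] A. Figotin and I. Vitebskiy, Phys. Rev. E **72**, 036619 (2005); **74**, 066613 (2006).

[7] H. Li, I. Vitebskiy and T. Kottos, Phys. Rev. B **96**, 180301 (2017).

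[8] M. Y. Nada, M. A. K. Othman and F. Capolino, Phys. Rev. B **96**, 184304 (2017); M. Y. Nada and F. Capolino, J. Opt. Soc. Am. B **37**, 2319 (2020).

[9] K. Zamir-Abramovich, F. Capolino and J. Scheuer, arXiv:2612.20508.

[10] M. Saha, B. K. Agarwalla, M. Kulkarni and A. Purkayastha, arXiv:2205.02214 and arXiv:2407.10884.

[11] F. Barra, V. Pagneux and J. Zuñiga, arXiv:1102.0335.

[12] P. Rambour and A. Seghier, Integr. Equ. Oper. Theory **50**, 83 (2004); arXiv:1005.4073.

[13] S. V. Parter, Trans. Amer. Math. Soc. **99**, 153 (1961); A. Böttcher and H. Widom, Oper. Theory Adv. Appl. **171**, 73 (2007).

[14] F. Klopp, arXiv:1210.1000; T. P. Trinh, arXiv:1509.03788 and arXiv:1509.06133.

[15] I. Gohberg, P. Lancaster and L. Rodman, *Indefinite Linear Algebra and Applications* (Birkhäuser, 2005), chapters 4 and 5.

[16] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), section II.4.

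[17] F. Rellich, Math. Z. **46**, 635 (1940).
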